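\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ks}{ks}

\title{Stabilisation, tubes and embedded spheres\\ in 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a spherical characteristic class in a closed oriented smooth
4--manifold $X$. Bohr proved that $\xi$ is represented by an embedded sphere in
some $X\#k(S^2\times S^2)$ exactly when $\xi\cdot\xi\equiv\sign(X)\bmod 16$.
This extends a theorem of Freedman and Kirby to all fundamental groups. His proof
passes through $\mathrm{Spin}^c$--bordism and the stable classification of
4--manifolds. We give a short proof which needs only the tools of the simply
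connected case.
\end{abstract}

\section{Introduction and statement of results}

Every two--dimensional homology class of a 4--manifold is carried by an embedded
surface, and one would like to know when this surface can be a sphere. Let $X$ be
a closed, connected, oriented smooth 4--manifold, and let $\xi\in H_2(X;\Z)$ be
\emph{characteristic}, that is, dual modulo 2 to $w_2(X)$. By van der Blij's
lemma $\xi\cdot\xi-\sign(X)$ is divisible by 8, and we put
\[
\rho(\xi)=\tfrac18\bigl(\xi\cdot\xi-\sign(X)\bigr) \bmod 2 .
\]
Kervaire and Milnor~\cite{KM} found that this number is an obstruction.

\begin{thm}[Kervaire, Milnor]\label{km}
If a characteristic class $\xi$ is the class of a smoothly embedded sphere, then
$\rho(\xi)=0$.
\end{thm}

The class $\xi$ is also a characteristic class of $X_k=X\#k(S^2\times S^2)$,
with zero component in the new summands, and $\rho(\xi)$ is the same there. A
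surface in some $X_k$ which carries this class is said to represent $\xi$
\emph{stably}. Freedman and Kirby~\cite{FK} proved a stable converse of
Theorem~\ref{km}.

\begin{thm}[Freedman, Kirby]\label{fk}
If $\pi_1(X)=1$, every characteristic class $\xi$ with $\rho(\xi)=0$ is stably
represented by a smoothly embedded sphere.
\end{thm}

For general $X$ one has to assume that $\xi$ is \emph{spherical}, meaning that it
comes from $\pi_2(X)$. Bohr~\cite{B1} showed that nothing more is required. The
purpose of this note is to give a simple proof of his theorem.

\begin{thm}[Bohr]\label{main}
Let $\xi$ be a spherical characteristic class in a closed, connected, oriented
smooth 4--manifold $X$. Some smoothly embedded sphere represents $\xi$ stably if
and only if $\xi\cdot\xi\equiv\sign(X)\bmod 16$.
\end{thm}

The argument also yields the second result of~\cite{B1}, together with a bound on
the genus. A surface is called \emph{$\pi_1$--null} if all its loops are
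null--homotopic in the ambient 4--manifold.

\begin{thm}\label{torus}
A characteristic class is spherical if and only if some $\pi_1$--null embedded
surface represents it stably. This surface can be taken to be a sphere or a torus.
\end{thm}

Both theorems fail for some spherical classes which are not
characteristic~\cite{B2}.

The only earlier proof of Theorem~\ref{main} known to us is the one
in~\cite{B1}. It first produces a $\pi_1$--null surface, using a stable version of
Wall's self intersection number, a spectral sequence comparison of the Spin and
$\mathrm{Spin}^c$--bordism groups of $K(\pi_1(X),1)$, and Kreck's stable
diffeomorphism theorem~\cite{Kr}. It then applies the two tools behind
Theorem~\ref{fk}, namely Rokhlin's formula for the Arf invariant and the stable
compression of handles.

We shall see that these last two tools suffice. Resolve the double points of an
immersed sphere representing $\xi$. After some slides, all handles of the
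resulting surface except possibly one can be compressed, and the difficulty is
that a curve $R$ on the last handle may be essential in $X$. Now Rokhlin's formula
holds for \emph{every} way of killing $\pi_1(X)$ by surgery that keeps the surface
characteristic. This forces $R$ to vanish in $H_1(X;\Z_2)$, so $R$ is a product of
squares in $\pi_1(X)$. Each square is cancelled by adding a tube to the surface
and leading $R$ over it twice.

Section~\ref{tools} presents the two classical tools, and Section~\ref{marked}
contains the new step. The theorems are proved in Section~\ref{proofs} and carried
over to topological manifolds in Section~\ref{top}. Neither Theorem~\ref{fk} nor
any result of~\cite{B1} is used. Until Section~\ref{top} everything is smooth.
Surfaces are closed, connected, oriented and embedded, and circles are embedded.

\section{Rokhlin forms and stable compression}\label{tools}

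Let $F\subset X$ be a surface. We call a circle $C\subset F$ \emph{null} if it is
null--homotopic in $X$. A \emph{disk for $C$} is an embedded disk $D\subset X$
with boundary $C$, nowhere tangent to $F$ along $C$, whose interior is transverse
to $F$. Disjoint null circles have disjoint disks: take immersed disks in general
position and push their double points off the boundaries by finger moves. Write
$D\cdot F$ for the algebraic number of interior intersections, and $e(D)\in\Z$ for
the Euler number of the normal bundle of $D$ relative to the normal field of $C$
in $F$.

A \emph{quadratic form} on $F$ is a map $q\colon H_1(F;\Z_2)\to\Z_2$ with
$q(x+y)=q(x)+q(y)+x\cdot y$. Its Arf invariant is $\sum q(a_i)q(b_i)$, for any
symplectic basis $a_i,b_i$. We quote the following theorem of Rokhlin~\cite{R};
proofs are given in \cite{FK} and~\cite{M}.

\begin{thm}[Rokhlin]\label{rokhlin}
Let $F$ be a characteristic surface in a closed, oriented, simply connected
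4--manifold. There is a quadratic form $q$ on $F$ such that
\begin{equation}\label{form}
\Arf(q)=\rho([F]) \qquad\text{and}\qquad q(C)\equiv e(D)+D\cdot F \bmod 2
\end{equation}
whenever $D$ is a disk for a circle $C\subset F$.
\end{thm}

\begin{defn}
Let $F$ be a characteristic surface in $X$, where $\pi_1(X)$ is arbitrary. A
\emph{Rokhlin form} is a quadratic form on $F$ which satisfies~\eqref{form}.
\end{defn}

All Rokhlin forms take the same value on a null circle $C$, and we write $q(C)$
for this value. On other circles they may differ. The next lemma is a version of
the known dependence of the form on a spin structure on $X\setminus F$; see the
appendix on the Rokhlin--Guillou--Marin form in~\cite{DK}, and~\cite{BV}.

\begin{lem}\label{forms}
Every characteristic surface $F\subset X$ has a Rokhlin form. If a circle
$R\subset F$ is non--zero in $H_1(X;\Z_2)$, then there is a Rokhlin form with
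$q(R)=0$ and another with $q(R)=1$.
\end{lem}

\begin{proof}
Let $L$ be a complex line bundle with a section whose transverse zero set is $F$.
The section trivialises $L$ off $F$, and $F$ being characteristic means that
$TX\oplus L$ has a spin structure. Fix one. Choose disjoint circles
$\gamma_1,\dots,\gamma_s\subset X\setminus F$ which normally generate $\pi_1(X)$.
Each $\gamma_j$ has two classes of normal framings, and for exactly one of them
the spin structure extends over the trace of the surgery on $\gamma_j$, with $L$
extended trivially. Surgery with these framings gives a simply connected manifold
$Y$ in which $F$ is still characteristic. The signature and $F\cdot F$ are
unchanged. Any disk in $X$ can be moved off the surgery regions by an isotopy
supported away from $F$. So the form which Theorem~\ref{rokhlin} provides for
$F\subset Y$ is a Rokhlin form for $F\subset X$.

For the second claim, let $\gamma_1$ be a push--off of $R$ along a normal field
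$v$ of $F$. Let $A$ be the annulus swept out, and choose the other $\gamma_j$
disjoint from $A$. Changing the spin structure by a class in $H^1(X;\Z_2)$ which
is non--zero on $R$ switches the framing selected for $\gamma_1$. Hence we may use
either framing.

Transport the normal field $n$ of $R$ in $F$ along $A$, and complete it to a
framing $(v,n,w)$ of $\gamma_1$. Surgery with this framing caps off $A$ by a disk
$D^2\times\{\mathrm{pt}\}\subset D^2\times S^2$. The result is a disk $D\subset Y$
for $R$ with $D\cdot F=0$ and $e(D)=0$. If we first give $(n,w)$ one full twist
about $v$, we obtain $D\cdot F=0$ and $e(D)=\pm1$ instead. So $q(R)=0$ in the
first case and $q(R)=1$ in the second.
\end{proof}

The second tool is due to Freedman and Kirby~\cite{FK}. We prove it by Norman's
trick~\cite{N}, in essentially the same way as Bohr does in~\cite{B1}.

\begin{lem}\label{compress}
Let $F\subset X$ be a characteristic surface of genus $g$. Let
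$C_1,\dots,C_m\subset F$ be disjoint null circles with $q(C_i)=0$ whose complement
$F_0$ in $F$ is connected. Then $[F]$ is represented in $X_m$ by a surface of
genus $g-m$. This surface is $\pi_1$--null if $F_0$ is.
\end{lem}

\begin{proof}
Choose disjoint disks for the $C_i$, and treat each disk $D$ as follows. A
boundary twist \cite[\S1.3]{FQ} keeps the disks disjointly embedded and changes
$D\cdot F$ by $+1$ or $-1$, as we wish. So we may assume that $D\cdot F=0$. Then
$e(D)=2l$ is even by~\eqref{form}.

The graph $S\subset S^2\times S^2$ of a map of degree $-l$ has $S\cdot S=-2l$ and
meets each fibre $\{p\}\times S^2$ transversely in one point. Form the connected
sum of pairs $(X,D)\#(S^2\times S^2,S)$ away from $F$. The new disk, again called
$D$, has $e(D)=0$. The fibres which avoid the connected sum region are disjoint
spheres which miss $F$ and meet $D$ once. Remove each interior intersection of $D$
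with $F$ by tubing $F$ into one of these fibres along an arc in $D$, using
distinct fibres and disjoint arcs. The orientation of each fibre is determined by
the sign of the point it removes. Since $D\cdot F=0$, the fibres cancel in
homology, and $[F]$ is unchanged.

Now $D$ meets $F$ only in $\partial D$, and $e(D)=0$. So $D$ thickens to
$D\times[-1,1]$, meeting $F$ exactly in $\partial D\times[-1,1]$. Replace this
annulus by $D\times\{\pm1\}$. This preserves the homology class and lowers the
genus by one.

The final surface consists of a connected part of $F_0$ with disks attached, which
proves the last claim.
\end{proof}

\section{Marked surfaces}\label{marked}

In this section $F\subset X$ is a characteristic surface of genus $g$. Our aim is
Proposition~\ref{null}, which is where the fundamental group is dealt with.

\begin{defn}
A \emph{null system} on $F$ consists of $g$ disjoint null circles $C_1,\dots,C_g$
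with connected complement, or equivalently with independent classes in
$H_1(F;\Z_2)$. A \emph{marking} is a null system together with a circle
$R\subset F$, transverse to it, which meets $C_1$ exactly once and satisfies
\begin{equation}\label{parity}
\#(R\cap C_i)\equiv q(C_i) \bmod 2 \qquad (i=1,\dots,g).
\end{equation}
\end{defn}

In particular $q(C_1)=1$. The circle $R$ is not required to be null.

\begin{lem}\label{slide}
In a marking one can change $C_2,\dots,C_g$, keeping $C_1$ and $R$, so that
$R\cap C_i=\emptyset$ and $q(C_i)=0$ for $i\geq2$. Moreover $q(R)=\rho([F])$ for
every Rokhlin form $q$.
\end{lem}

\begin{proof}
Suppose that $R$ meets $C_2\cup\dots\cup C_g$. Follow $R$ from $C_1$ until it
first meets one of these circles, say $C_i$. Slide $C_i$ over $C_1$ along this
arc. The new circle is a band sum of null circles, so it is null. Its class is
$[C_i]+[C_1]$, so we still have a null system, and $q(C_i)$ has changed by
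$q(C_1)=1$. As $R$ meets $C_1$ only once, $\#(R\cap C_i)$ has dropped by one. Thus
\eqref{parity} is preserved, and repeating the step proves the first claim.

Now $C_1,R$ is a symplectic pair. Its orthogonal complement in $H_1(F;\Z_2)$
contains the half--dimensional subspace spanned by $C_2,\dots,C_g$, on which $q$
vanishes. Therefore $\rho([F])=\Arf(q)=q(C_1)q(R)=q(R)$.
\end{proof}

\begin{prop}\label{null}
If $F$ has a marking, then $[F]$ is also represented by a surface in $X$ with a
marking whose circle $R$ is null.
\end{prop}

\begin{proof}
By Lemma~\ref{slide}, all Rokhlin forms agree on $R$. By Lemma~\ref{forms}, $R$ is
therefore zero in $H_1(X;\Z_2)$. The kernel of $\pi_1(X)\to H_1(X;\Z_2)$ is
generated by squares, because a group in which all squares are trivial is abelian.
Orient $R$, and choose a small disk $E\subset F$ which misses the $C_i$ and meets
$R$ in an arc. With $E$ as base point we have
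\[
[R]=h_1^2h_2^2\cdots h_k^2\in\pi_1(X).
\]
The existence of such an expression of length $k$ does not depend on the base
point. By induction it is enough to lower $k$ by one when $k>0$.

Fix disks for the $C_i$. Choose an embedded arc in $X$ which represents
$h_1^{-1}$, has both ends in the interior of $E$, and otherwise misses $F$. By
general position it also misses the disks. Attach a thin tube to $F$ along this
arc, compatibly with the orientation. The new surface is homologous to $F$, and
the same disks show that the values $q(C_i)$ are unchanged. The meridian $M$ of
the tube bounds a cross--section $D$ of the solid tube. Here $e(D)=0$, and the
interior of $D$ misses the surface. So $C_1,\dots,C_g,M$ is a null system, and
$q(M)=0$.

The tube turns $E$ into a punctured torus $T$. The union of $E$ and the solid tube
is homotopy equivalent to a circle. So, for a suitable orientation of $M$, any
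path $\lambda$ in $T$ with ends on $\partial T$ represents
$h_1^{-\lambda\cdot M}$. There is a properly embedded arc $\lambda\subset T$ with
$\lambda\cdot M=2$: take a simple closed curve of type $(2,1)$ on the closed torus
which passes through the puncture. By an isotopy near $\partial T$, give $\lambda$
the same initial and final points as $R\cap E$. Now replace $R\cap E$ by
$\lambda$.

The new circle meets the $C_i$ as before and meets $M$ an even number of times, so
we again have a marking. Its class in $\pi_1(X)$ is
$h_1^{-2}[R]=h_2^2\cdots h_k^2$.
\end{proof}

\section{The proofs of Theorems~\ref{torus} and~\ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{torus}]
A $\pi_1$--null surface in $X_k$ lifts to the universal cover, so its class is
spherical by the Hurewicz theorem. The collapse map $X_k\to X$ then shows that a
class which is stably represented by such a surface is spherical in $X$.

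Conversely, let $\xi$ be characteristic and spherical. Represent it by an immersed
sphere with $g$ transverse double points. In a small ball around each double
point, replace the two sheets by an annulus bounded by the same oriented Hopf
link. This gives a surface $F$ of genus $g$ representing $\xi$. The cores
$C_1,\dots,C_g$ of the annuli lie in balls and have connected complement, so they
form a null system. If $q(C_i)=0$ for all $i$, Lemma~\ref{compress} gives a sphere
and we are done.

Otherwise, number the circles so that $q(C_1)=1$. Since their complement is
connected, there is a circle $R$ which crosses each $C_i$ with $q(C_i)=1$ once and
misses the others. This is a marking. Apply Proposition~\ref{null} and then
Lemma~\ref{slide}. Keeping the same letters, we obtain a marked surface $F$ of
some genus $g$, representing $\xi$, such that
\begin{equation}\label{final}
R \text{ is null},\qquad q(R)=\rho(\xi),\qquad
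R\cap C_i=\emptyset \text{ and } q(C_i)=0 \text{ for } i\geq2 .
\end{equation}
The complement $F_0$ of $C_2,\dots,C_g$ is a torus with $2g-2$ holes. Its
fundamental group is normally generated by $C_1$, $R$ and the loops around the
holes, and all of these are null. Hence Lemma~\ref{compress}, applied to
$C_2,\dots,C_g$, gives a $\pi_1$--null torus which represents $\xi$ stably.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The congruence says that $\rho(\xi)=0$. If a sphere in $X_k$ represents $\xi$, it
has a Rokhlin form by Lemma~\ref{forms}. This is a form on the zero vector space,
so $\rho(\xi)=\Arf(q)=0$.

Conversely, let $\rho(\xi)=0$. The preceding proof gives either a sphere or a
marked surface satisfying~\eqref{final}. In the second case $R,C_2,\dots,C_g$ are
disjoint null circles on which $q$ vanishes. Their classes are independent,
because $C_2,\dots,C_g$ are independent and only $R$ has odd intersection with
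$C_1$. Lemma~\ref{compress}, applied to these $g$ circles, gives an embedded
sphere in $X_g$ representing $\xi$.
\end{proof}

\section{The topological case}\label{top}

The same argument proves the topological statements of~\cite{B1}. Let $\ks$ denote
the Kirby--Siebenmann invariant.

\begin{thm}
Let $\xi$ be a characteristic class in a closed, connected, oriented topological
4--manifold $X$. It is stably represented by a locally flat $\pi_1$--null surface
if and only if it is spherical. It is stably represented by a locally flat sphere
if and only if it is spherical and $\rho(\xi)=\ks(X)$.
\end{thm}

\begin{proof}
We use three standard facts.
\begin{enumerate}
\item The complement $X'$ of a point in $X$ can be smoothed, and this can be done
so that a given locally flat surface in $X'$ is smooth. This follows from the
existence of normal bundles and the smoothability of connected non--compact
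4--manifolds \cite[\S\S8.2, 9.3]{FQ}.
\item The number $\ks$ is an invariant of oriented topological bordism
\cite[\S10.2]{FQ}.
\item Theorem~\ref{rokhlin} holds for locally flat characteristic surfaces in a
closed, oriented, simply connected topological 4--manifold $Y$, with
$\rho([F])+\ks(Y)$ in place of $\rho([F])$. See \cite[\S9]{KT} and
\cite[\S4]{Kl}.
\end{enumerate}
Replace $\rho$ by $\rho+\ks(X)$ throughout, and work with smooth surfaces in $X'$.
Removing a point changes neither $\pi_1$ and $\pi_2$ nor cohomology in degrees at
most two. By the second and third facts, the proof of Lemma~\ref{forms} applies as
it stands, with the surgeries performed in $X'$. All the other constructions take
place in $X'$ and its stabilisations, and they produce the required surfaces.

A $\pi_1$--null surface has spherical class as before. Finally, a locally flat
sphere in $X_k$ representing $\xi$ may be assumed smooth by the first fact, and
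then Lemma~\ref{forms} gives $\rho(\xi)+\ks(X)=0$.
\end{proof}

\end{document}
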